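\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\newcommand{\ve}{\varepsilon}
\newcommand{\RRR}{{\mathbb R}}
\newcommand{\QQQ}{{\mathbb Q}}
\newcommand{\CCC}{{\mathbb C}}
\newcommand{\INC}{\mathrm{INC}}
\newcommand{\DEC}{\mathrm{DEC}}
\newcommand{\TEST}{\mathrm{TEST}}
\newcommand{\JOIN}{\mathrm{JOIN}}
\newcommand{\HALT}{\mathrm{HALT}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\title{Undecidable ray tracing with flat and parabolic mirrors in 2 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Reif, Tygar and Yoshida proved that ray tracing among finitely many
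rational quadratic mirrors is undecidable in three dimensions. We prove
that it is undecidable in the plane. There is a fixed plane body, bounded
by finitely many segments and parabolic arcs with rational coefficients,
for which no algorithm decides whether a ray with rational initial data
reaches a given point, or whether it escapes to infinity. Periodicity is
undecidable in a billiard table of the same class. Earlier planar results
rely on moving walls, on walls with infinitely many oscillations, or on
paraxial lenses; here only the exact law of reflection is used.
\end{abstract}

\begin{quote}
{\small {\bf Mathematics subject classifications:} 37C83, 78A05, 03D35}
\end{quote}

\begin{quote}
{\small {\bf Key words and phrases:} Billiards, geometrical optics, ray
tracing, confocal parabolas, counter machines, undecidability.}
\end{quote}

\section{Introduction}

Following a ray of light through a system of mirrors is one of the oldest
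tasks of optics, and today it is routine in instrument design and computer
graphics. Each reflection is found by solving an algebraic equation. The
eventual fate of the ray is another matter. Moore \cite{Moore} observed
that a particle moving among mirrors in three-dimensional space can carry
out an arbitrary computation. Reif, Tygar and Yoshida \cite{RTY} proved
that no algorithm decides whether a ray reaches a given point, even when
there are finitely many mirrors and all are given by rational quadratic
equations.

Their work left open whether the third dimension is needed. The difficulty
is easy to state. A parallel beam in space has two transversal coordinates,
which can store the two halves of a tape. A parallel beam in the plane has
only one. Several planar models have recently been shown to be universal
\cite{Pinball,MR,ABCD}, but each of them leaves the class of finite systems
of static algebraic mirrors. To our knowledge, the question has remained
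open for this class.

Here we answer it. We construct a plane body bounded by finitely many
rational segments and parabolic arcs for which the ray tracing problem is
undecidable (Theorem~\ref{thm:main}), and a billiard table of the same kind
in which periodicity is undecidable (Theorem~\ref{thm:table}). The rays
used in the proof never hit a corner and are never tangent to a mirror.

The starting point is the mechanism behind the invisible bodies of Plakhov
and Roshchina \cite{PR}: two confocal parabolas turn a parallel beam into a
parallel beam and act on it by a homothety. In \cite{PR} infinitely many
such pairs work on scales going to zero. We send one ray through the same
pairs repeatedly, and store the memory of a machine in its distance $1/N$
from the axis of the beam. A homothety multiplies or divides the integer
$N$ by a constant. What remains is to test $N$ for divisibility without
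changing it. For this we show that suitable confocal parabolas also act
exactly on a beam which is \emph{oblique} to their axes, this time by a
nonlinear map. These maps convert the distance $1/N$ into the slope $1/N$,
and a ray of slope $1/N$ passing between two parallel flat mirrors reveals
the residue of $N$.

Section~\ref{s:prelim} contains the definitions and a review of earlier
results. In Section~\ref{s:beam} we construct bodies that transform a
parallel beam in a prescribed way, and in Section~\ref{s:test} a body that
tests divisibility. The undecidability theorems are proved in
Section~\ref{s:machine}. Some open questions are collected in
Section~\ref{s:summary}.

\section{Rational bodies and the ray tracing problem}\label{s:prelim}

We identify $\RRR^2$ with $\CCC$ and call a point or a vector
\emph{rational} if it belongs to $\QQQ(i)$. A \emph{rational segment} is a
segment with rational endpoints. A \emph{rational parabolic arc} is a curve
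$$
\{ z_0 + A(1+it)^2 :\ t_1 \le t \le t_2 \}, \qquad
z_0, A \in \QQQ(i), \quad A \ne 0, \quad t_1, t_2 \in \QQQ.
$$
It has rational endpoints, and it lies on a parabola with focus $z_0$ given
by a quadratic equation with rational coefficients. Both classes of curves
are preserved by the \emph{rational isometries} $z \mapsto \zeta z + z_1$
and $z \mapsto \zeta \bar z + z_1$, where $\zeta, z_1 \in \QQQ(i)$ and
$|\zeta| = 1$.

\begin{definition}\label{d:body}
A {\rm piece} is a compact region bounded by a simple closed curve made of
finitely many rational segments and rational parabolic arcs. A
{\rm rational body} is a union of finitely many disjoint pieces.
\end{definition}

A particle moves with unit speed outside the body and is reflected
specularly from its boundary. Its trajectory is \emph{regular} if it meets
the body only at interior points of the segments and arcs, does so
transversally, and has finitely many reflections in each bounded time
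interval. The \emph{ray tracing problem} is to decide, given a rational
body, a rational initial position and velocity, and a rational point $F$,
whether the particle passes through $F$.

Let us recall what is known in the plane. For flat mirrors with integer
endpoints that are parallel to the coordinate axes or to their bisectors,
Eppstein \cite{Epp} determines the fate of a ray in polynomial time.
Universality has been obtained in three settings.

Adejoh, Jakoby, Mohanty and Schindelhauer \cite{Pinball} admit moving walls
and one-way gates, and store half of the memory in the arrival time of the
particle. In \cite{ABCD} the same authors treat static systems of flat
mirrors and thin lenses, and answer the question of \cite{RTY} in the
paraxial (ABCD) model. In that model a lens is taken to act on the offset
and slope of a ray by a linear map, which is a first-order approximation to
true refraction.

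The closest result to ours is due to Miranda and Ramos \cite{MR}. They
simulate Turing machines by a planar billiard with the exact law of
reflection, and deduce that reachability and periodicity are undecidable.
Their tables have parabolic walls that shift the head, and control walls
that read and write. Each control wall consists of countably many segments
joined smoothly, indexed by the position of the head. These tables are
therefore not bounded by finitely many algebraic arcs.

The machines we simulate are counter machines. Such a machine has finitely
many counters $n_1, \ldots, n_k$ with values in $\{0,1,2,\ldots\}$ and a
finite program. One instruction is ``halt''. Each of the others is either
``add 1 to $n_j$ and go to instruction $p$'' or ``if $n_j = 0$ go to $p$,
otherwise subtract 1 from $n_j$ and go to $p'$\,''. We use the following
classical fact \cite{Minsky}.

\medskip\noindent
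{\it For every recursively enumerable set $S \subset \{0,1,2,\ldots\}$
there is a counter machine which, started with the counters
$(n,0,\ldots,0)$, halts if and only if $n \in S$.}

\section{Bodies transforming a parallel beam}\label{s:beam}

\subsection{Devices and their connection}\label{ss:devices}

A \emph{port} is a half-line $\ell$ with a rational initial point and a
rational unit direction vector, together with one of its two unit normals
$\nu$. A particle moving along $\ell + x\nu$ is said to have \emph{offset}
$x$ at this port.

\begin{definition}\label{d:device}
A {\rm device} is a rational body together with finitely many disjoint
ports, each marked as an input or an output. It {\rm transmits} $x$ at an
input to $x'$ at an output if the particle that comes from infinity with
offset $x$ at this input has a regular trajectory and, after finitely many
reflections, goes to infinity with offset $x'$ at this output.
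\end{definition}

For each device we fix an open disc, its \emph{housing}, containing the
body and the initial points of the ports. A transmitted particle stays in
the housing between its first and last reflections. Exchanging inputs and
outputs gives the \emph{reversed device}. By reversibility of billiard
motion, it transmits $x'$ back to $x$.

One operation will be used throughout. Suppose that a broken line obeys the
law of reflection at a rational vertex $P$ with respect to a curve
$\Gamma$, which is a line or a parabola containing a rational segment or
arc around $P$. Suppose also that the two links at $P$ are transversal to
$\Gamma$ and that no other link contains $P$. To \emph{put a mirror at $P$}
means to take a short rational arc of $\Gamma$ around $P$ and complete it
by segments to a small piece lying on the side of $\Gamma$ opposite to the
two links. If the piece is small enough, then every sufficiently close
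broken line with the corresponding vertex on $\Gamma$ touches the piece at
that vertex only. Here close infinite links are understood to be parallel.

\begin{lemma}\label{l:connect}
Let finitely many devices be given, and let some of their outputs be
matched one-to-one with some of their inputs. One can translate the devices
by rational vectors so that their closed housings are disjoint, add
finitely many pieces outside the housings, and choose $\ve > 0$, in such a
way that the result is a rational body and the following holds for
$|x| < \ve$.
\begin{itemize}
\item[(i)] A particle leaving a housing with offset $x$ at a matched output
moves regularly and next enters a housing with offset $x$ at the
corresponding input. The time this takes is bounded below by a positive
constant.
\item[(ii)] The half-line with offset $x$ at an unmatched port meets
neither the added pieces nor the other housings.
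\end{itemize}
The unmatched ports become disjoint after bounded initial parts are
deleted, so the result is again a device.
\end{lemma}

\begin{proof}
Take a rational vector $w$ parallel to none of the ports and translate the
$m$th device by $mRw$, where $R$ is a large integer. Then the closed
housings are disjoint, no port meets the closed housing of another device,
and ports of different devices lie on different lines. This gives the last
assertion.

The complement of the closed housings is open and connected. Hence, for
each matched pair, a point of the output can be joined to a point of the
input by a broken line in this complement having at least two links,
alternately horizontal and vertical. We choose the first and last links
transversal to the respective ports. Shifting the links slightly parallel
to themselves, we make all vertices (the endpoints included) rational, and
ensure that no vertex lies on a link or a port other than the two which
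meet at it. Links are allowed to cross each other and the ports.

At a vertex the direction of motion changes from $u$ to $u' \ne \pm u$,
where $u$ and $u'$ are rational unit vectors. Put a small flat mirror
there, parallel to $u + u'$. It takes the line at signed distance $x$ to
the left of the incoming link to the line at signed distance $-x$ to the
left of the outgoing one. Thus the whole broken line transmits $x$ either
to $x$ or to $-x$. In the second case we change the parity of the number of
vertices beforehand, by cutting off one right angle with a very short link
of direction $(\pm 3 \pm 4i)/5$. Choosing the mirrors small, and then $\ve$
small, we obtain (i) and (ii).
\end{proof}

Let $f$ be a homeomorphism between neighbourhoods of two rational numbers
$x_0$ and $f(x_0)$. We say that $f$ is \emph{realizable at $x_0$} if some
device with one input and one output transmits $x$ to
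$f(x_0 + x) - f(x_0)$ for all sufficiently small $x$. By
Lemma~\ref{l:connect}, compositions of realizable maps are realizable. So
are their inverses, by reversal. The maps $x \mapsto \pm x + \mathrm{const}$
with a rational constant are realized by the empty body.

\subsection{Confocal parabolas in an oblique beam}\label{ss:parabolas}

The \emph{moment} of an oriented line with unit direction $u$ is the number
$\mathrm{Im}(\bar z u)$, where $z$ is any point of the line. For parallel
lines the difference of moments is the offset with respect to the normal
$-iu$. Put
$$
e(t) = \frac{1+it}{1-it}, \qquad t \in \RRR.
$$
This is the unit vector with argument $2\arctan t$. For real $b$, denote by
$L_b(t)$ the oriented line with direction $e(t)$ and moment $-b(1+t^2)$.

For $A = a + ib \ne 0$ consider the parabola $\Pi_A$ with focus at the
origin,
\begin{equation}\label{eq:z}
z_A(t) = A(1+it)^2 = (a+ib)(1+t^2)\, e(t),
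\end{equation}
and the unit vector $u_A = -A/\bar A$. We call a reflection \emph{oblique}
if the incoming and outgoing directions are not parallel, that is, if the
incidence is neither tangential nor normal.

\begin{lemma}\label{l:parabola}
The point $z_A(t)$ lies on $L_b(t)$ and on the line with direction $u_A$
and moment
\begin{equation}\label{eq:m}
m_A(t) = b(t^2 - 1) + 2at.
\end{equation}
Reflection from $\Pi_A$ at this point takes each of the two oriented lines
to the other. It is oblique if and only if $(a + bt)(at - b) \ne 0$.
\end{lemma}

\begin{proof}
By \eqref{eq:z}, we have
$\mathrm{Im}\big(\overline{z_A(t)}\, e(t)\big) = -b(1+t^2)$ and
$$
\mathrm{Im}\big(\overline{z_A(t)}\, u_A\big)
= -\mathrm{Im}\big(A(1-it)^2\big) = b(t^2-1) + 2at.
$$
The tangent vector to $\Pi_A$ is $T = 2iA(1+it)$, so the reflection takes a
direction $u$ to $(T/\bar T)\,\bar u = u_A\, e(t)\, \bar u$. It therefore
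exchanges $u_A$ and $e(t)$. Finally, $e(t)/u_A = -w/\bar w$, where
$w = \bar A(1+it) = (a+bt) + i(at-b)$. This ratio equals $\pm 1$ exactly
when $w$ is real or purely imaginary.
\end{proof}

The essential point is that the reflected family $L_b(t)$ does not depend
on $a$. For $b = 0$ it is the pencil of lines through the focus. For
$b \ne 0$ the incoming beam is oblique to the axis of $\Pi_A$, and the
family envelops the classical caustic of a parabola, the Tschirnhausen
cubic (see, e.g., \cite{Boyle}). This common caustic will play the role
that the common focus plays in \cite{PR}.

\begin{proposition}\label{p:basic}
\begin{itemize}
\item[(i)] Every M\"obius map with rational coefficients is realizable at
every rational point other than its pole.
\item[(ii)] For nonzero rational $a$ and $a'$, the map
$(t+a)^2 \mapsto (t+a')^2$, where $t$ is close to $0$, is realizable at
$a^2$.
\end{itemize}
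\end{proposition}

\begin{proof}
We use families of broken lines with two vertices, which come from infinity
in a fixed direction and leave in a fixed direction. Suppose that for a
rational value $t_*$ of the parameter the two vertices are distinct and
both reflections are oblique. Then each infinite link meets the line
through the vertices only at its own endpoint. So the infinite links lie on
different lines, and neither contains the other vertex. Putting mirrors at
the two vertices, we obtain a device in which the broken lines with $t$
close to $t_*$ are regular trajectories.

Let $A = a + ib$ and $A' = a' + ib$ be rational, with $a < a'$. By
\eqref{eq:z}, the point $z_A(t)$ precedes $z_{A'}(t)$ on $L_b(t)$. By
Lemma~\ref{l:parabola}, the line with direction $u_A$ and moment $m_A(t)$
is reflected from $\Pi_A$ into $L_b(t)$, and then from $\Pi_{A'}$ into the
line with direction $u_{A'}$ and moment $m_{A'}(t)$. Hence
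$m_A(t) \mapsto m_{A'}(t)$ is realizable whenever both reflections are
oblique at $t_*$.

Take $b = 1$ and $t_* = 0$. The reflections are oblique when
$a, a' \ne 0$, and $m_A(t) = (t+a)^2 - 1 - a^2$. This proves (ii) for
$a < a'$. The case $a > a'$ follows by reversal, and the case $a = a'$ is
trivial.

Take $b = 0$, $t_* = 1$, $a = 1$ and $a' = \lambda > 1$. We get
$2t \mapsto 2\lambda t$, the homothety of \cite{PR}. Together with
inverses, signs and translations, this gives all invertible affine maps
with rational coefficients.

It remains to realize $x \mapsto -1/x$ at a rational $x_0 \ne 0$. Take
$A = -1/2$, so that $m_A(t) = -t$, and $t_* = -x_0$. Since
$e(-1/t) = -e(t)$, the ray reflected at $z_A(t)$ passes through the focus
and meets the same parabola at $z_A(-1/t)$. It then leaves along the line
with direction $u_A$ and moment $m_A(-1/t) = 1/t$, traversed backwards.
Both reflections are oblique, and $x = -t$ is taken to $1/t = -1/x$.
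\end{proof}

\subsection{From offsets to slopes}\label{ss:slopes}

Put $t_0 = 1/13$, and for small $s$ let
\begin{equation}\label{eq:ts}
t(s) = \tan\Big(\arctan t_0 + \frac12 \arctan s\Big).
\end{equation}
Thus $e(t(s))$ has slope $s$ relative to the direction $e(t_0)$.

\begin{proposition}\label{p:slope}
For every rational $a \ne -t_0$, the map $s \mapsto (t(s) + a)^2$ is
realizable at $0$.
\end{proposition}

\begin{proof}
Let $C(x) = (1-x)/(1+x)$; this M\"obius map is an involution. We proceed in
three steps.

\emph{Step 1. The map $E(x) = \sqrt{1-x^2}$ is realizable at each rational
$x_0 \in (0,1)$ for which $E(x_0)$ is rational.} Put
$y = \sqrt{C(x)} = E(x)/(1+x)$. At $x_0$ this is a rational number in
$(0,1)$. Each arrow in the chain
$$
y^2 \ \mapsto\ (1+y)^2 \ \mapsto\ \Big(\frac{2}{1+y}\Big)^2
\ \mapsto\ \Big(\frac{2}{1+y} - 1\Big)^2 = C(y)^2
$$
is realizable: the first and third by Proposition~\ref{p:basic}\,(ii), and
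the second by Proposition~\ref{p:basic}\,(i). Now $y^2 = C(x)$ and
$E(x) = 2y/(1+y^2) = C\big(C(y)^2\big)$. So $E$ is obtained by composing
the chain with $C$ on both sides.

\emph{Step 2. The map $W(\sigma) = \sqrt{1+\sigma^2}$ is realizable at
$\sigma_0 = 13/84$.} Since $185^2 + 672^2 = 697^2$, we have
$$
W(\sigma) = \frac{697}{672}\,
E\Big(\frac{185}{697}\, E\Big(\frac{672}{185}\,\sigma\Big)\Big)
$$
near $\sigma_0$. The successive values in this composition are
$$
\frac{13}{84} \ \mapsto\ \frac{104}{185} \ \overset{E}{\mapsto}\
\frac{153}{185} \ \mapsto\ \frac{9}{41} \ \overset{E}{\mapsto}\
\frac{40}{41} \ \mapsto\ \frac{85}{84},
$$
so Step 1 applies to both occurrences of $E$.

\emph{Step 3.} Let $\varphi = 2\arctan t(s)$. Since
$2t_0/(1-t_0^2) = \sigma_0$, we have
$$
\tan\varphi = \frac{\sigma_0 + s}{1 - \sigma_0 s}, \qquad
t(s)^2 = \frac{1-\cos\varphi}{1+\cos\varphi}
= \frac{W(\tan\varphi) - 1}{W(\tan\varphi) + 1}.
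$$
Hence $s \mapsto t(s)^2$ is a composition of $W$ with two M\"obius maps and
is realizable at $0$. Finally, $t^2 \mapsto (t+a)^2$, for $t$ close to
$t_0$, is realizable by Proposition~\ref{p:basic}\,(ii).
\end{proof}

\begin{remark}
The value $t_0 = 1/13$ serves only to keep all intermediate values
rational. It comes from the well-known box with edges $104$, $153$, $672$,
which has two integer face diagonals and an integer main diagonal.
\end{remark}

\section{A body testing divisibility}\label{s:test}

We now insert two parallel flat mirrors between two parabolas with a common
caustic. On most rays this destroys the exact relation between the
parabolas. We shall see that on rays of slope $1/N$, with $N$ in a given
residue class, the flat mirrors act as one and the same isometry, so that
the relation can be restored (see Fig.~\ref{fig:channel}).

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.95]
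\filldraw[fill=lightgray] (-2,0) rectangle (-1,2);
\filldraw[fill=lightgray] (1,0) rectangle (2,2);
\draw[dotted] (-5.5,0) -- (5,0) node[right] {$Y=0$};
\draw[dotted] (-5.5,2) -- (5,2) node[right] {$Y=c$};
\draw[red,->] (-5,-1.25) -- (1,0.25) -- (-1,0.75) -- (1,1.25)
  -- (-1,1.75) -- (4,3);
\draw[blue,dashed,->] (-5,-1) -- (1,0.2) -- (-1,0.6) -- (1,1)
  -- (-1,1.4) -- (1,1.8) -- (-4,2.8);
\node[right] at (4,3) {$N$ even};
\node[left] at (-4,2.8) {$N$ odd};
\node at (-1,-0.6) {$-h$};
\node at (1,-0.6) {$h$};
\end{tikzpicture}
\caption{Rays of slope $1/N$ between two flat mirrors, for $q=2$ and
$N = 4, 5$. The three parabolic mirrors are not shown.}
\label{fig:channel}
\end{figure}

\begin{theorem}\label{thm:test}
For every integer $q \ge 2$ there is a device $T_q$ with one input and two
outputs, numbered $0$ and $1$, with the following property. If $N$ is a
sufficiently large integer and $N \equiv r \pmod q$, where
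$r \in \{0,1\}$, then $T_q$ transmits $1/N$ at the input to $1/N$ at the
output $r$.
\end{theorem}

\begin{proof}
We first choose coordinates adapted to the lines $L_1(t)$, $t = t(s)$. The
line $L_1(t_0)$ consists of the points
$\big(\xi + i(1+t_0^2)\big)\, e(t_0)$, $\xi \in \RRR$. Put
$\theta = \arctan s$. Such a point lies on $L_1(t)$ if and only if
$$
\xi \sin\theta - (1+t_0^2)\cos\theta = -(1+t^2).
$$
By \eqref{eq:ts} we have $dt/d\theta = (1+t^2)/2$. Hence the solution $\xi$
tends to $-d$ as $s \to 0$, where $d = t_0(1+t_0^2)$.

Introduce Cartesian coordinates $X, Y$ with the origin at the point
$\xi = -d$ and the axes directed along $e(t_0)$ and $ie(t_0)$. This change
of coordinates is a rational isometry. The line $L_1(t(s))$ becomes
$$
\Lambda(s):\quad Y = s\,\big(X - X_0(s)\big), \qquad
X_0(s) \to 0 \ \text{ as } s \to 0,
$$
oriented towards increasing $X$.

We use the parabolas $\Pi_{-1+i}$ and $\Pi_i$. By \eqref{eq:z}, their
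points with parameter $t_0$ are $P = (-12d, 0)$ and $Q = (d, 0)$
respectively. By Lemma~\ref{l:parabola}, both reflections are oblique at
$t_0$. The first parabola reflects the line with direction $u_{-1+i}$ and
moment $(t-1)^2 - 2$ into $\Lambda(s)$. The second reflects $\Lambda(s)$
into the line with direction $u_i$ and moment $t^2 - 1$. For $s = 0$,
denote by $\ell$ the half-line along which the ray arrives at $P$, and by
$\ell'$ the half-line along which it leaves $Q$. Both are transversal to
the $X$-axis.

\medskip\noindent
\emph{The flat mirrors.} Let $h > 0$ be a small rational number, to be
fixed below, and let
$$
c = \frac{4h \lfloor q/2 \rfloor}{q}, \qquad \text{so that} \quad
\frac{4h}{3} \le c \le 2h.
$$
Take as two pieces of the body the rectangles $[-2h,-h] \times [0,c]$ and
$[h,2h] \times [0,c]$. Let $s = 1/N$, with $N$ so large that
$X_0 = X_0(s)$ satisfies $|X_0| < h/3$.

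A particle moving along $\Lambda(s)$ has $Y < 0$ until it reaches
$(X_0,0)$. It then bounces between the walls $X = \pm h$, with $Y$ strictly
increasing, until $Y = c$. After that it does not meet the rectangles.
Unfolding the reflections, we see that it reaches $Y = c$ with unfolded
abscissa $X_0 + cN$. The folding map has period $4h$; it is $X \mapsto X$
on $[-h,h]$ and $X \mapsto 2h - X$ on $[h,3h]$. Note that $cq$ is an
integer multiple of $4h$.

If $N \equiv 0 \pmod q$, then $cN \equiv 0 \pmod{4h}$. The particle leaves
through $(X_0, c)$ in the direction $(1,s)$.

If $N \equiv 1 \pmod q$, then $cN \equiv c \pmod{4h}$, and
$X_0 + c \in (h,3h)$. The particle leaves through $(2h - c - X_0,\, c)$ in
the direction $(-1,s)$.

In both cases the points of entry and exit lie strictly between the walls,
so no corner is hit. For $N \equiv r \pmod q$ the outgoing oriented line is
$G_r(\Lambda(s))$, where
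$$
G_0(X,Y) = (X,\ Y + c), \qquad G_1(X,Y) = (2h - c - X,\ Y + c).
$$
These rational isometries do not depend on $N$.

\medskip\noindent
\emph{The parabolic mirrors.} We put a mirror of $\Pi_{-1+i}$ at $P$ and a
mirror of $G_r(\Pi_i)$ at $Q_r = G_r(Q)$, for $r = 0, 1$. The ports lie on
$\ell$, $G_0(\ell')$ and $G_1(\ell')$. Let us check that nothing obstructs
the rays.

As $h \to 0$, the rectangle $R = [-2h,2h] \times [0,c]$ shrinks to the
origin, and the points $P$, $Q_0$, $Q_1$ tend to $(-12d,0)$, $(d,0)$,
$(-d,0)$. These four limits are distinct points of the $X$-axis. The
half-lines $\ell$, $G_0(\ell')$, $G_1(\ell')$ are transversal to this axis,
and their directions do not depend on $h$. So we can fix $h < d/2$ so small
that they lie on different lines, and each of them misses $R$ and the
initial points of the other two.

As $N \to \infty$, the part of the path between the first parabola and the
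point $(X_0,0)$ tends to the segment from $P$ to the origin. This segment
lies on $Y = 0$ and so contains neither $Q_0$ nor $Q_1$. The part between
the exit from $R$ and the second parabola tends to the segment from
$G_r(0,0)$ to $Q_r$. It lies on $Y = c$, so it does not contain $P$. It
does not contain $Q_{1-r}$ either, because $0 \le 2h - c < d$. Hence, if
the three parabolic pieces are small and $N$ is large, the path meets them
only at its two intended points of reflection.

\medskip\noindent
\emph{Conclusion.} With suitable normals at the ports, the device just
constructed transmits
$$
(t-1)^2 - (t_0-1)^2 \ \text{ at the input} \quad \text{to} \quad
t^2 - t_0^2 \ \text{ at the output } r,
$$
where $t = t(1/N)$ and $N \equiv r \pmod q$ is large. By
Proposition~\ref{p:slope} and Lemma~\ref{l:connect}, we can precede it with
a device realizing $s \mapsto (t(s)-1)^2$, and follow each of its outputs
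with a device realizing the inverse of $s \mapsto t(s)^2$. The result is
$T_q$.
\end{proof}

\section{A body simulating a counter machine}\label{s:machine}

The reversed device $T_q$ merges two beams, provided that they carry
different residues. So we need a form of counter machine in which two
branches of the program meet only when a counter tells them apart.

A \emph{flowchart} is a finite collection of blocks, some exits of which
are matched one-to-one with some entries. The blocks are of the following
kinds.
\begin{itemize}
\item $\INC_j$ and $\DEC_j$ have one entry and one exit, and change the
counter $n_j$ by $+1$ and $-1$ respectively.
\item $\TEST_j$ has one entry and two exits, labelled $0$ and $+$. They are
taken when $n_j = 0$ and when $n_j > 0$ respectively.
\item $\JOIN_j$ has two entries, labelled $0$ and $+$, and one exit. It
does not change the counters.
\item There is a single block $\HALT$, with one entry and one exit.
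\end{itemize}
The exit of $\HALT$ is the only unmatched exit. A run begins at a
distinguished unmatched entry. It is \emph{legal} if $\DEC_j$ is entered
only with $n_j > 0$, and $\JOIN_j$ is entered through $0$ only with
$n_j = 0$ and through $+$ only with $n_j > 0$.

The next lemma is a version of Bennett's method of recording the history of
a computation \cite{Bennett}; for counter machines see Morita
\cite{Morita}. We include the short proof in the form we need.

\begin{lemma}\label{l:flow}
For every recursively enumerable set $S$ there is a flowchart whose run
from the counters $(n,0,\ldots,0)$ is legal for every $n$, reaches $\HALT$
if $n \in S$, and is infinite otherwise.
\end{lemma}

\begin{proof}
Take a counter machine for $S$ and draw its program with the blocks $\INC$,
$\TEST$, $\DEC$ and $\HALT$. Each $\DEC_j$ then follows the exit $+$ of a
$\TEST_j$. Where several jumps lead to the same instruction (the start
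counts as a jump), merge them two at a time by junctions with two entries
and one exit. It remains to replace these junctions, whose entries are
subject to no condition, by legal subroutines.

Add two counters $\ca$ and $\cb$, initially zero. Replace each junction by
a copy of the following scheme, in which $J_0$ and $J_1$ are blocks
$\JOIN_\cb$ and $J_2$ is a block $\JOIN_\ca$:
$$
\begin{array}{l}
J_1 \to \INC_\cb \to \text{entry $+$ of } J_0; \\[3pt]
J_0 \to \TEST_\ca
\begin{cases}
+ \ \to \DEC_\ca \to \INC_\cb \to \text{entry $+$ of } J_1, \\
0 \ \to \text{entry $0$ of } J_2;
\end{cases} \\[14pt]
J_2 \to \TEST_\cb
\begin{cases}
+ \ \to \DEC_\cb \to \INC_\ca \to \text{entry $+$ of } J_2, \\
0 \ \to \text{exit of the scheme}.
\end{cases}
\end{array}
$$
The two entries of the scheme are the entries $0$ of $J_0$ and $J_1$.

Suppose that the run enters at $J_r$, $r \in \{0,1\}$, with
$(\ca,\cb) = (m,0)$. It first reaches $\TEST_\ca$ with the values $(m,r)$.
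Each turn of the first loop subtracts 1 from $\ca$ and adds 2 to $\cb$, so
the run reaches $J_2$ with $(0,\, 2m+r)$. The second loop turns this into
$(2m+r,\, 0)$. Every entry $+$ is used just after the corresponding counter
has been increased, and every entry $0$ is used when the corresponding
counter is zero. So all steps are legal. The original counters are
unchanged, and $\cb = 0$ again on exit.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
For every recursively enumerable set $S \subset \{0,1,2,\ldots\}$ there
exist a rational body $B$, a rational point $F$ with a neighbourhood $U$,
and integers $N_0, \lambda \ge 2$ with the following property. For every
$n \ge 0$, the particle starting at
$$
\xi_n = \Big(0,\ \frac{1}{N_0 \lambda^n}\Big)
$$
with velocity $(1,0)$ has a regular trajectory, and
\begin{itemize}
\item[(i)] if $n \in S$, it passes through $F$ and escapes to infinity
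after finitely many reflections;
\item[(ii)] if $n \notin S$, it stays in a bounded region forever and never
enters $U$.
\end{itemize}
\end{theorem}

\begin{proof}
Take the flowchart of Lemma~\ref{l:flow}, with counters
$n_1, \ldots, n_k$. We store the counters as exponents, in the manner of
Minsky \cite{Minsky} and Conway \cite{Conway}. Let $q_1, \ldots, q_k$ be
distinct primes. By the Chinese remainder theorem there are positive
integers $\lambda_j$ with
$$
\lambda_j \equiv 0 \pmod{q_j}, \qquad
\lambda_j \equiv 1 \pmod{q_l} \quad \text{for } l \ne j.
$$
Let $N_0 \equiv 1 \pmod{q_1 \cdots q_k}$ be a large integer, to be fixed
below. The values of the counters are represented by the offset $1/N$,
where
$$
N = N_0\, \lambda_1^{n_1} \cdots \lambda_k^{n_k}.
$$
Thus $N \ge N_0$ always, and
\begin{equation}\label{eq:res}
N \equiv 0 \pmod{q_j} \ \text{ if } n_j > 0, \qquad
N \equiv 1 \pmod{q_j} \ \text{ if } n_j = 0.
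\end{equation}

Assign a device to each block as follows.
\begin{itemize}
\item For $\INC_j$ and $\DEC_j$ take devices realizing
$x \mapsto x/\lambda_j$ and $x \mapsto \lambda_j x$
(Proposition~\ref{p:basic}).
\item For $\TEST_j$ take $T_{q_j}$, with its output $0$ as the exit $+$ and
its output $1$ as the exit $0$.
\item For $\JOIN_j$ take the reverse of the device for $\TEST_j$.
\item For $\HALT$ take the two-mirror device from the proof of
Proposition~\ref{p:basic} with $A = -1$, $A' = 1$ and $t_* = 1$. Every ray
with small offset passes through the common focus between its two
reflections.
\end{itemize}
Connect the devices as in the flowchart, using Lemma~\ref{l:connect}, and
let $B$ be the resulting body. Let $F$ be the focus in the device for
$\HALT$, and let $U$ be the housing of this device. The body $B$ does not
depend on $N_0$. Since there are finitely many devices, we can now fix
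$N_0$ so large that each of them, and each connection, works as described
for all the offsets $1/N$ with $N \ge N_0$ to which it applies.

Choose a rational point on the starting input so far out that all the
housings and pieces lie strictly ahead of the perpendicular through it.
After a rational isometry this point is the origin, the incoming direction
is $(1,0)$, and the normal of the port is $(0,1)$. Put
$\lambda = \lambda_1$. The particle starting at $\xi_n$ then enters the
first device with the offset representing $(n,0,\ldots,0)$.

We claim that the particle follows the run of the flowchart. Suppose that
it enters the device of the current block, through the input prescribed by
the run, with the offset representing the current counters. For $\INC_j$
the number $N$ is multiplied by $\lambda_j$. For $\DEC_j$ it is divided by
$\lambda_j$, and $n_j > 0$ because the run is legal. For $\TEST_j$,
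Theorem~\ref{thm:test} and \eqref{eq:res} show that the particle leaves
through the correct output with $N$ unchanged. For $\JOIN_j$, legality and
\eqref{eq:res} show that the residue of $N$ is the one required at the
input used, so the particle leaves through the output with $N$ unchanged.
In each case Lemma~\ref{l:connect}\,(i) takes it to the next device with
the same offset. The claim follows by induction.

Each step involves finitely many regular reflections and takes a time
bounded below by a positive constant. Hence the trajectory is regular. If
$n \in S$, the particle reaches the device for $\HALT$, passes through $F$
and escapes along the unmatched output. If $n \notin S$, it makes
infinitely many reflections, so after the first of them it stays in the
convex hull of $B$. It never enters $U$, since it enters only the housings
of the blocks visited by the run.
\end{proof}

The same construction works inside a bounded table. The passage from
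halting to periodicity by means of two perpendicular reflections is as in
\cite{MR}.

\begin{theorem}\label{thm:table}
For every recursively enumerable set $S$ there is a bounded connected
billiard table, whose boundary consists of finitely many rational segments
and parabolic arcs, with the following property. For suitable integers
$N_0, \lambda \ge 2$, the trajectory starting at the boundary point $\xi_n$
with velocity $(1,0)$ is regular for every $n$, and it is periodic if and
only if $n \in S$.
\end{theorem}

\begin{proof}
In the preceding construction add a small rectangular piece far out on the
output of $\HALT$, with one side perpendicular to this port and centred on
it. Choose it outside a disc containing the other pieces and the housings,
and away from the starting input. Then choose $N_0$ and the origin as
before, so that the enlarged body lies in the open right half-plane.
Enclose it in a large rational rectangle whose left side lies on the
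vertical axis and contains the points $\xi_n$ in its interior. The table is
this rectangle with the pieces removed.

If $n \in S$, the particle hits the new piece at a right angle, retraces
its path, and hits the left side at $\xi_n$ at a right angle. Its motion is
periodic. If $n \notin S$, it never returns to the left side, so its motion
is not periodic.
\end{proof}

Taking for $S$ a recursively enumerable set which is not recursive, we
obtain the following.

\begin{corollary}
The ray tracing problem for plane rational bodies is undecidable. So are
the problems of deciding whether a ray escapes to infinity, and whether a
trajectory is periodic in a table bounded by rational segments and
parabolic arcs. Each problem remains undecidable for one fixed body or
table, one fixed initial velocity, and trajectories known to be regular.
\end{corollary}

\begin{remark}
The answers are not hidden in the shape of the body or in the initial
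data. The body is described by finitely many rational numbers, the point
$\xi_n$ is given by an explicit formula, and the particle performs the
computation step by step.
\end{remark}

\section{Summary}\label{s:summary}

Finitely many flat and parabolic mirrors with rational coefficients suffice
for universal computation in the plane. Thus the theorem of Reif, Tygar and
Yoshida on quadratic mirrors does not need the third dimension. A single
transversal coordinate can hold the whole memory, because the slope of the
ray is available as a temporary second coordinate and can be returned
exactly to zero after each test.

Several questions remain. Is ray tracing decidable for flat mirrors with
rational endpoints and arbitrary slopes? Can the parabolas be replaced by
circular arcs? Our proof depends on exact identities for parabolas and says
nothing about these cases. Our table also has many holes, and we do not
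know whether a simply connected table bounded by finitely many rational
conic arcs would do.

Finally, the simulation is very slow. One divisibility test takes a number
of reflections proportional to $N$, which is exponential in the values of
the counters. It would be interesting to know whether a finite system of
algebraic mirrors in the plane can simulate a Turing machine with
polynomially many reflections.

\end{document}
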